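# A short proof of the deformation theorem for conically singular Cayley submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore proved that the moduli space of conically singular Cayley submanifolds with fixed singular point, tangent cone and rate is locally the zero set of a smooth map from the kernel to the cokernel of a Dirac operator. We give a short proof from interior elliptic estimates on a ball and the inverse function theorem. One absorption argument replaces the Lockhart–McOwen theory and the weighted quadratic estimates. It also shows that the natural topologies on the moduli space agree near the given submanifold.

## 1. Introduction

### 1.1 Setting and statement

Let $(X,\Phi,g)$ be a $\mathrm{Spin}(7)$-manifold. Thus $\Phi$ is parallel and is pointwise isomorphic to
$$\Phi_0=e^{1234}+e^{5678}-(e^{12}+e^{34})(e^{56}+e^{78})-(e^{13}-e^{24})(e^{57}-e^{68})-(e^{14}+e^{23})(e^{58}+e^{67}).$$
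A 4-plane is *Cayley* if $\Phi$ restricts to a unit volume form on it. A submanifold is Cayley if all its tangent planes are. We identify vectors with covectors.

Fix $o\in X$ and coordinates centred at $o$ in which $\Phi_o=\Phi_0$. Choose a proper embedding $X\subset\mathbb R^N$ that agrees with these coordinates near $o$, so that maps into $X$ can be subtracted. Put $\rho(x)=|x|$. Fix a rate $\mu\in(1,2)$ and a cone $C\subset\mathbb R^8\setminus\{0\}$ over a closed 3-dimensional submanifold of $S^7$.

A compact connected set $Y\ni o$ is *conically singular* (CS) if $\hat Y=Y\setminus\{o\}$ is a smooth submanifold with the following property. There is a diffeomorphism $\phi$ from $C\cap\{\rho<r_0\}$ onto a punctured neighbourhood of $o$ in $Y$, extending to a homeomorphism at the vertex, such that
$$|\nabla^j(\phi(x)-x)|=O(|x|^{\mu-j})\qquad(j\ge0).\tag{1}$$

Let $Y$ be CS and Cayley. The *moduli space* $\mathcal M$ consists of the CS Cayley submanifolds that are isotopic to $Y$ through topological embeddings which fix $o$ and restrict to a smooth isotopy of $\hat Y$. Allowing other $\mathrm{Spin}(7)$ coordinates with the same tangent cone gives the same set, since the transition map is $Ax+O(|x|^2)$ with $AC=C$, and $\mu<2$.

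Let $\nu$ be the normal bundle of $\hat Y$. Let $E=\Lambda^2_7\cap(T\hat Y\wedge\nu)$, the usual complement of $\Lambda^2_+$ in $\Lambda^2_7|_{\hat Y}$. With $\pi_7$ the orthogonal projection onto $\Lambda^2_7$ and $e_\alpha$ an orthonormal tangent frame, put
$$Dv=\sum_{\alpha=1}^4\pi_7(e_\alpha\wedge\nabla^\perp_{e_\alpha}v).$$
The weighted norms are
$$\|v\|_{L^p_{k,\lambda}}^p=\sum_{j\le k}\int_{\hat Y}|\rho^{j-\lambda}\nabla^jv|^p\rho^{-4}\,\mathrm{vol},\qquad \|v\|_{C^k_\lambda}=\sum_{j\le k}\sup_{\hat Y}|\rho^{j-\lambda}\nabla^jv|,$$
and $C^\infty_\lambda=\bigcap_kC^k_\lambda$.

Moore topologises $\mathcal M$ implicitly, by weighted norms of normal fields. We use two intrinsic topologies. Say that $Y^m\to Y'$ *weakly* if there are diffeomorphisms $f^m:\hat Y'\to\hat Y^m$ with $f^m-\mathrm{id}\to0$ in $C^1_1$. Say that $Y^m\to Y'$ *strongly* if they can be chosen with $f^m-\mathrm{id}\to0$ in every $C^j_\mu$. In either case, a set is open if every sequence converging to one of its points eventually lies in it. Weakly open sets are strongly open.

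**Theorem.** *Let $1<p<\infty$ and $k\ge0$. Suppose that $\mu$ lies outside the set $\mathcal D$ of exceptional weights, that is, suppose that*
$$D:L^p_{k+1,\mu}(\nu)\longrightarrow L^p_{k,\mu-1}(E)\tag{2}$$
*is Fredholm. Then there are an open neighbourhood $K_0$ of $0$ in $\ker D$ and a smooth map*
$$\kappa:K_0\to\operatorname{coker}D,\qquad\kappa(0)=0,\quad d\kappa_0=0,$$
*such that $\kappa^{-1}(0)$ is homeomorphic to an open neighbourhood of $Y$ in $\mathcal M$, with $0$ corresponding to $Y$. This holds for the weak topology, the strong topology and every topology between them.*

*In particular, the expected dimension of $\mathcal M$ is $\operatorname{ind}D$. If $\operatorname{coker}D=0$, then near $Y$ the space $\mathcal M$ is a smooth manifold of dimension $\dim\ker D$.*

### 1.2 Previous work

Apart from the assertion about topologies, this is Moore's theorem [M1, Theorem 3.8]. It extends McLean's theorem for compact Cayley submanifolds [Mc], by the method of Joyce [J] and Lotay [Lo]. Englebert [E1] extended it, within the same framework, to structures with torsion and to moving singular points and cones. We do not treat those extensions. Bera [Be] proved an analogue for associative submanifolds.

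Moore's proof has three substantial steps before the implicit function theorem.

1. The Cayley condition is written as the vanishing of a $\Lambda^2_7$-valued form $\tau$. This gives seven equations, which must be reduced to four and then linearised. The reduction is carried out in [M2, Proposition 3.4] with computer algebra.
2. The nonlinear operator is compared with an operator on the cone. A scaling analysis shows that the quadratic remainder has the improved rate $2\mu-2$ [M1, Lemma 3.6].
3. The geometry supplies solutions in $C^\infty_\mu$, which is not contained in $L^p_{k+1,\mu}$. This gap is closed using step 2 and the Lockhart–McOwen theory [LM] of how kernels and cokernels depend on the weight [M1, Proposition 3.7].

### 1.3 What is new

The main simplification is Lemma 5. It states that any two small solutions of rate $\mu$ satisfy
$$\|v-w\|_{L^p_{k+1,\mu}}\le \mathrm{const}\cdot\sup\rho^{-1}|v-w|.$$
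Its proof takes a few lines and uses the Fredholm hypothesis only at the given weight. It replaces step 3, makes the improved rate of step 2 unnecessary, and identifies the topologies.

We also replace step 1, by taking as our equation the normal coordinate to the Cayley Grassmannian. This gives exactly four equations, whose linearisation can be read off. The nonlinearity is a fixed smooth function on a bundle over all of $X$, so no operator on the cone is needed.

Lockhart–McOwen theory shows that $\mathcal D$ is discrete. That fact is quoted in [M1] and explains why the hypothesis is generic, but it plays no part in our proof.

Several devices are borrowed. Multiplying by an approximate weight and absorbing the error is familiar from Agmon's decay estimates [Ag]. Dyadic rescaling is standard, as in [Ba]. The interpretation of $E$ as a normal space to the Cayley Grassmannian is noted in [E2, §2.1]. The last step is the usual Lyapunov–Schmidt reduction.

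### 1.4 Results used

Besides the Sobolev embedding, tubular neighbourhood and inverse function theorems, we use the following facts.

**Algebra** [HL, Ch. IV.1], [Br]. The group $\mathrm{Spin}(7)$ acts transitively on Cayley planes. The orthogonal complement of its Lie algebra in $\mathfrak{so}(8)=\Lambda^2$ is the 7-dimensional space $\Lambda^2_7$, and
$$\pi_7(a\wedge b)=\tfrac14\big(a\wedge b+\Phi_0(a,b,\cdot,\cdot)\big).$$
(The map called $\pi_7$ in [M1] is twice this, which changes nothing.)

**Linear interior estimates** [ADN], [Mo, Ch. 6]. Let $B_r\subset\mathbb R^4$ be the ball of radius $r$, and put $B=B_1$. Let $L$ be a square first-order linear elliptic system on $B_R$, and let $r<R$.

- **(W)** If $L$ has smooth coefficients, $1<q<\infty$, $h\in W^{1,q}$ and $Lh\in W^{j,q}$, then
$$\|h\|_{W^{j+1,q}(B_r)}\lesssim\|Lh\|_{W^{j,q}(B_R)}+\|h\|_{L^q(B_R)}.$$
- **(S)** If the coefficients and $Lh$ lie in $C^{j,1/2}$, and $h\in C^{1,1/2}$, then
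$$\|h\|_{C^{j+1,1/2}(B_r)}\lesssim\|Lh\|_{C^{j,1/2}(B_R)}+\|h\|_{C^0(B_R)}.$$

In both cases the regularity of $h$ is part of the conclusion. The constants depend only on $j,q,r,R$, the ellipticity constant and bounds for the coefficients.

## 2. The Cayley equation

For a normal field $v$, write $f_v(y)=\exp_yv(y)$. In this section $\nabla$ is the Levi-Civita connection of $X$.

**Lemma 1.** *There is a smooth function $\Theta(P,n,z)$, defined for Cayley planes $P\subset T_yX$ and small $n\in T_yX$, $z\in\operatorname{Hom}(P,T_yX)$, with the following property. For normal fields $v$ with $\sup(|v|+|\nabla v|)$ small,*
$$F(v)=\Theta(T\hat Y,v,\nabla v)$$
*is a section of $E$, and it vanishes exactly when $f_v$ is a Cayley immersion. The linearisation of $F$ at $0$ is $D$, and $D$ is elliptic.*

*Proof.* Let $\mathcal G$ be the set of Cayley planes in the Grassmannian $\mathrm{Gr}$ of 4-planes in $\mathbb R^8$. It is a $\mathrm{Spin}(7)$-orbit, hence a compact submanifold. For $P\in\mathcal G$, identify $T_P\mathrm{Gr}=\operatorname{Hom}(P,P^\perp)$ with $\mathfrak m=P\wedge P^\perp$ by $z\mapsto\sum e_\alpha\wedge ze_\alpha$. The tangent space of the orbit is the orthogonal projection of $\mathfrak{spin}(7)$ to $\mathfrak m$. Its normal space is therefore
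$$E_P=\mathfrak m\cap\Lambda^2_7.$$

The reflection $\mathrm{id}_P\oplus-\mathrm{id}_{P^\perp}$ preserves $\Phi_0$, as one sees for $P=\langle e_1,\dots,e_4\rangle$. Its $(-1)$-eigenspace on $\Lambda^2$ is $\mathfrak m$. Hence $\pi_7$ preserves $\mathfrak m$ and restricts to the orthogonal projection $\mathfrak m\to E_P$.

For a unit vector $e\in P$ and $b\perp e$, we have
$$|\pi_7(e\wedge b)|^2=\langle\pi_7(e\wedge b),e\wedge b\rangle=\tfrac14|b|^2.$$
So $b\mapsto\pi_7(e\wedge b)$ is an isomorphism $e^\perp\to\Lambda^2_7$. It commutes with the reflection, so it restricts to an isomorphism $P^\perp\to E_P$. This restriction is the symbol of $D$, which is therefore elliptic.

A plane $Q$ near $\mathcal G$ can be written uniquely as $\exp_{P'}\omega$, with $P'\in\mathcal G$ and $\omega\in E_{P'}\subset\Lambda^2_7$ small. For $Q$ near $P$, let $\theta(P,Q)$ be the orthogonal projection of $\omega$ to $E_P$. Since $P'$ is near $P$, this projection is injective on $E_{P'}$. Thus $\theta(P,Q)=0$ exactly when $Q$ is Cayley. The derivative of $\theta(P,\cdot)$ at $P$ is zero on $T_P\mathcal G$ and the identity on $E_P$, so it equals $\pi_7|_{\mathfrak m}$. The map $\theta$ is $\mathrm{Spin}(7)$-equivariant, so it makes sense in every $T_yX$.

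Now transport $df_v(e)$ back to $y$ along the geodesic $\exp_y(tv)$. By the Jacobi equation, the result is $A_1(v)e+A_2(v)\nabla_ev$, where the endomorphisms $A_1(n),A_2(n)=\mathrm{id}+O(|n|^2)$ depend smoothly on $n\in TX$. Define
$$\Theta(P,n,z)=\theta\big(P,\ (A_1(n)+A_2(n)z)P\big).$$
Parallel transport preserves $\Phi$, so $F(v)=0$ exactly when $f_v$ is Cayley. The required smallness is uniform, because the Cayley planes in $TX|_Y$ form a compact set. Finally, the plane entering $F(tv)$ is the image of $e\mapsto e+t\nabla_ev+O(t^2)$. Its velocity at $t=0$ is $\sum e_\alpha\wedge\nabla^\perp_{e_\alpha}v$, so the linearisation is $D$. ∎

## 3. Rescaled charts and normal graphs

As $s\to0$, condition (1) shows that $x\mapsto s^{-1}\phi(sx)$ converges to the inclusion of $C$, smoothly on compact sets. The correspondingly rescaled metrics on $X$ converge smoothly to the Euclidean metric.

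Choose finitely many embeddings $\psi:\bar B\to C$ such that the sets $\psi(B_{1/2})$ cover $C\cap\{1\le\rho\le2\}$. Take the charts $\phi(s\psi)$ for all small $s\in\{2^{-1},2^{-2},\dots\}$. Cover the rest of $\hat Y$ with finitely many further charts, and assign them the scale $s=1$. We obtain charts $\psi_i:\bar B\to\hat Y$ and scales $s_i\le1$ such that:

- the sets $\psi_i(B_{1/2})$ cover $\hat Y$, and the sets $\psi_i(B)$ overlap with bounded multiplicity;
- $\rho\circ\psi_i\asymp s_i$, and $\sum_is_i^\varepsilon<\infty$ for every $\varepsilon>0$;
- the maps $s_i^{-1}\psi_i$ are uniformly immersive and bounded in $C^\infty$.

Here and below, all bounds and implied constants are independent of $i$.

It follows that the tangent planes of $\hat Y$, as functions on $B$, are bounded in $C^\infty$. So are the orthonormal frames of $\nu$ and $E$ obtained by radial parallel transport in $B$. In these frames, let $v_i$ denote the components of $s_i^{-1}v\circ\psi_i$ for a normal field $v$. For a section $\eta$ of $E$, let $\eta_i$ denote the components of $\eta\circ\psi_i$. Changing variables gives
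$$\begin{gathered}\|v\|^p_{L^p_{j,\mu}}\asymp\sum_i\big(s_i^{1-\mu}\|v_i\|_{W^{j,p}(B)}\big)^p,\qquad\|\eta\|^p_{L^p_{j,\mu-1}}\asymp\sum_i\big(s_i^{1-\mu}\|\eta_i\|_{W^{j,p}(B)}\big)^p,\\ \|v\|_{C^j_\lambda}\asymp\sup_i s_i^{1-\lambda}\|v_i\|_{C^j(B)}.\end{gathered}\tag{3}$$
The same equivalences hold with $B_{1/2}$ in place of $B$.

Let $n_a$ be the normal frame, and put $t_\alpha=s_i^{-1}\partial_\alpha\psi_i$ and $u=v_i$. Then
$$v=s_i\sum_a u^an_a,\qquad\nabla_{t_\alpha}v=\sum_a\big(\partial_\alpha u^a\,n_a+u^a\nabla_{\partial_\alpha}n_a\big).$$
Substitute these into $\Theta$, and write $Ju=(u,\partial u)$. We get
$$F(v)_i=G_i(x,Jv_i),\qquad G_i(x,0)=0,\tag{4}$$
where the $G_i$ are defined on $\bar B$ times a fixed small ball and are **bounded in $C^\infty$**. In these charts $D$ is uniformly elliptic, with coefficients bounded in $C^\infty$.

The next lemma is the usual correspondence between submanifolds and normal fields. Put $Y_v=f_v(\hat Y)\cup\{o\}$.

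**Lemma 2.** *The following hold for smooth normal fields $v$ in a sufficiently small $C^1_1$-ball about $0$.*

(a) *The maps $f_{tv}$, $0\le t\le1$, give an isotopy from $Y$ to $Y_v$, and $Y_v$ determines $v$.*

(b) *If $v\in C^\infty_\mu$, then $Y_v$ is CS. If $v^m\to v$ in $C^\infty_\mu$, then $Y_{v^m}\to Y_v$ strongly.*

(c) *If $Y_v$ is CS, then $v\in C^0_\mu$.*

(d) *If $v\in C^\infty_\mu$ and $Y^m\to Y_v$ weakly, then $Y^m=Y_{v^m}$ for large $m$, with $v^m$ smooth and $v^m\to v$ in $C^1_1$.*

*Proof.* For small $c$, the map $\exp$ is a diffeomorphism from
$$V=\{n\in\nu_y:\ y\in\hat Y,\ |n|<c\rho(y)\}$$
onto an open subset of $X\setminus\{o\}$. After rescaling, it and its inverse are bounded in $C^\infty$.

To see this, note that two vectors of $V$ with the same image have base points whose values of $\rho$ differ by a factor less than $2$. So it suffices to check the claim over each annulus $s\le\rho\le4s$. For $s$ bounded below, it is the ordinary tubular neighbourhood theorem. As $s\to0$, the rescaled normal exponential maps converge smoothly to that of $C$. The latter embeds a small closed disc bundle over a compact annulus, and being an embedding is a $C^1$-open condition. This proves the claim.

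We require $\|v\|_{C^1_1}<c/2$. A shortest geodesic from $f_v(y)$ to $Y$ has length at most $|v(y)|$. It therefore meets $\hat Y$ orthogonally, at a point where $\rho\ge\rho(y)/2$, and so comes from a vector of $V$. By injectivity,
$$\operatorname{dist}(f_v(y),Y)=|v(y)|.\tag{5}$$

(a) Each $tv$ is a section of $V$, so $f_{tv}$ embeds $\hat Y$ and its image determines $tv$. Setting $f_{tv}(o)=o$ gives a continuous family of injections of the compact space $Y$.

(b) Apply the mean value formula to the rescaled exponential map, and use (3). For $v,w$ in a bounded subset of $C^j_1$, this gives
$$\|f_v-f_w\|_{C^j_\mu}\lesssim\|v-w\|_{C^j_\mu}.$$
Taking $w=0$ shows that $f_v\circ\phi$ satisfies (1). So $Y_v$ is CS, with rescaled charts $f_v\circ\psi_i$. Taking $w=v^m$ shows that $f_{v^m}\circ f_v^{-1}-\mathrm{id}\to0$ in every $C^j_\mu$.

(c) Let $\phi'$ parametrise $Y_v$ as in (1). Then $|\phi'(x)-\phi(x)|=O(|x|^\mu)$, so $\operatorname{dist}(\cdot,Y)=O(\rho^\mu)$ on $Y_v$. Now use (5) and $\rho\circ f_v\asymp\rho$.

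(d) Let $f^m:\hat Y_v\to\hat Y^m$ realise the convergence. For large $m$, the map $\sigma^m=\exp^{-1}\circ f^m\circ f_v:\hat Y\to V$ is defined. It tends to $v$ in $C^1$, uniformly in the rescaled charts. Its base point map $h^m:\hat Y\to\hat Y$ tends to the identity in the same sense.

Hence, for large $m$ and all $i$, the map $h^m$ embeds $\psi_i(B_{3/4})$ onto a set containing $\psi_i(B_{1/2})$, and it sends no other point into $\psi_i(B_{1/2})$. So $h^m$ is a diffeomorphism. The section $v^m=\sigma^m\circ(h^m)^{-1}$ has $Y_{v^m}=Y^m$. It tends to $v$ in $C^1_1$, since the $v_i$ are bounded in $C^2$. ∎

## 4. The analysis

**We may assume $k\ge8$.** Let $k'>k$. By (W) and (3), if $v\in L^p_{k+1,\mu}$ and $Dv\in L^p_{k',\mu-1}$, then $v\in L^p_{k'+1,\mu}$. So (2) has the same kernel for $k'$ and $k$, and the natural map between the cokernels is injective. Its image is dense, because compactly supported smooth sections are dense by (3). Its target is finite-dimensional, so it is bijective.

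From now on $k\ge8$, and we write
$$\mathcal A=L^p_{k+1,\mu}(\nu),\qquad\mathcal B=L^p_{k,\mu-1}(E).$$
Since $s_i^{1-\mu}\ge1$, (3) and Sobolev embedding on $B$ give
$$\|v\|_{C^3_\mu}+\sup_i\|v_i\|_{W^{k+1,p}(B)}\lesssim\|v\|_{\mathcal A}.\tag{6}$$
We write $G_i'$ and $G_i^{(m)}$ for derivatives of $G_i$ in its second argument.

**Lemma 3.** *$F$ is a smooth map from a neighbourhood of $0$ in $\mathcal A$ to $\mathcal B$, and $dF_0=D$.*

*Proof.* As $k\ge8$, the derivatives of order at most $k/2$ of a function in $W^{k,p}(B)$ are bounded. In each term of the Leibniz or chain rule of order at most $k$, at most one factor has order greater than $k/2$. Hence $W^{k,p}(B)$ is a Banach algebra, and each $G_i^{(m)}(x,Jv_i)$ is bounded in it, uniformly in $i$ and in small $v\in\mathcal A$.

For $m\ge1$, the $m$-th pointwise derivative of $F$ is
$$\big(F^{(m)}(v)[h^1,\dots,h^m]\big)_i=G_i^{(m)}(x,Jv_i)[Jh^1_i,\dots,Jh^m_i].$$
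This is a bounded multilinear map $\mathcal A^m\to\mathcal B$: estimate $h^1$ by (3) and the other factors by (6). The same estimate, applied to the integral remainder in Taylor's formula, gives $\|F(v)\|_{\mathcal B}\lesssim\|v\|_{\mathcal A}$ and
$$\|F^{(m)}(v+h)-F^{(m)}(v)-F^{(m+1)}(v)h\|\lesssim\|h\|^2_{\mathcal A}\qquad(m\ge0).$$
So $F$ is smooth. ∎

Call $v$ a *$\delta$-solution* if $v\in C^3_{\rm loc}$, $\|v\|_{C^1_1}<\delta$ and $F(v)=0$. By (4), the difference $u=v-w$ of two $\delta$-solutions satisfies the linear equation
$$(Du)_i+a_i\,Ju_i=0,\qquad a_i=\int_0^1\big[G_i'(x,Jw_i+tJu_i)-G_i'(x,0)\big]\,dt.\tag{7}$$
Implied constants below are independent of the small number $\delta$. The next lemma is ordinary interior regularity, applied chart by chart.

**Lemma 4.** *For small $\delta$, all $\delta$-solutions are smooth. For each $j$ and $\lambda$, any two of them satisfy*
$$\|v-w\|_{C^j_\lambda}\lesssim\|v-w\|_{C^0_\lambda}.$$

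*Proof.* Let $h$ be a first partial derivative of $v_i$. Differentiating $G_i(x,Jv_i)=0$ gives a first-order system $Lh=b$. Both $b$ and the coefficients of $L$ are functions of $(x,Jv_i)$, and these functions are bounded in $C^\infty$. The coefficients of $L$ are within $O(\delta)$ of those of the principal part $L_0$ of $D$.

Fix a cutoff $\zeta$ that is supported in $B_{7/8}$ and equals $1$ on $B_{3/4}$. By (W) for $L_0$,
$$\|\zeta h\|_{W^{1,8}}\lesssim\|(L_0-L)(\zeta h)\|_{L^8}+\|L(\zeta h)\|_{L^8}+\|\zeta h\|_{L^8}\lesssim\delta\|\zeta h\|_{W^{1,8}}+1.$$
For small $\delta$, this bounds $h$ in $W^{1,8}(B_{3/4})$, and hence bounds $v_i$ in $C^{1,1/2}(B_{3/4})$.

If $v_i$ is bounded in $C^{j+1,1/2}$ on a ball, then $b$ and the coefficients of $L$ are bounded in $C^{j,1/2}$ there. By (S), $v_i$ is then bounded in $C^{j+2,1/2}$ on any smaller ball. By induction, the $v_i$ are bounded in $C^\infty(B_{1/2})$, and by (3) also in $C^\infty(B)$.

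Thus (7) is a uniformly elliptic system with coefficients bounded in $C^\infty$. By (S), $\|u_i\|_{C^j(B_{1/2})}\lesssim\|u_i\|_{C^0(B)}$. Multiply by $s_i^{1-\lambda}$ and take the supremum over $i$. ∎

Let $\mathcal S$ be the set of $\delta$-solutions that lie in $C^0_\mu$. Lemma 4 with $w=0$ gives $\mathcal S\subset C^\infty_\mu$. We now come to the key estimate.

**Lemma 5.** *For small $\delta$ we have $\mathcal S\subset\mathcal A$, and*
$$\|v-w\|_{\mathcal A}\lesssim\|v-w\|_{C^0_1}\qquad(v,w\in\mathcal S).$$

*Proof.* Since $D$ is Fredholm, it is bounded below on a closed complement of its kernel, and all norms on the kernel are equivalent. Together with (6), this gives
$$\|h\|_{\mathcal A}\lesssim\|Dh\|_{\mathcal B}+\|h\|_{C^0_1}\qquad(h\in\mathcal A).\tag{8}$$

Put $u=v-w$ and $h=\rho^\varepsilon u$, where $0<\varepsilon\le\delta$. Then $h\in C^\infty_{\mu+\varepsilon}\subset\mathcal A$, because $\sum s_i^{p\varepsilon}<\infty$.

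Lemma 4 gives $\|v\|_{C^{k+1}_1}+\|w\|_{C^{k+1}_1}\lesssim\delta$, so $\|a_i\|_{C^k}\lesssim\delta$ in (7). Multiply (7) by $\rho^\varepsilon$ and substitute
$$\rho^\varepsilon\partial u_i=\partial h_i-\varepsilon(\partial\log\rho)\,h_i.$$
In the charts, $\partial\log\rho$ is bounded in $C^\infty$. We obtain $(Dh)_i=\tilde a_i\,Jh_i$ with $\|\tilde a_i\|_{C^k}\lesssim\delta$. By (3), $\|Dh\|_{\mathcal B}\lesssim\delta\|h\|_{\mathcal A}$, so (8) becomes
$$\|\rho^\varepsilon u\|_{\mathcal A}\lesssim\delta\|\rho^\varepsilon u\|_{\mathcal A}+\|u\|_{C^0_1}.$$
All terms are finite, and the constant is independent of $\varepsilon$ and $\delta$. For small $\delta$ we absorb the first term on the right. Letting $\varepsilon\to0$, Fatou's lemma gives the estimate. Taking $w=0$ shows that $v\in\mathcal A$. ∎

## 5. Proof of the theorem

Fix $\delta$ small enough for all the lemmas, and give $\mathcal S$ the topology of $\mathcal A$.

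**The space $\mathcal S$ is an open piece of $\mathcal M$.** Let $v$ be smooth with $\|v\|_{C^1_1}<\delta$. By Lemma 1, Lemma 2(a)–(c) and the inclusion $\mathcal S\subset C^\infty_\mu$,
$$Y_v\in\mathcal M\iff v\in\mathcal S.\tag{9}$$
The map $\mathcal S\to\mathcal M$, $v\mapsto Y_v$, is injective by Lemma 2(a).

This map is continuous for the strong topology. Indeed, convergence in $\mathcal S$ implies convergence in $C^0_\mu$ by (6), hence in $C^\infty_\mu$ by Lemma 4, and then Lemma 2(b) applies.

It is also open for the weak topology. Suppose that $v\in\mathcal S$ and that $Y^m\to Y_v$ weakly in $\mathcal M$. By Lemma 2(d) and (9), for large $m$ we have $Y^m=Y_{v^m}$ with $v^m\in\mathcal S$ and $v^m\to v$ in $C^1_1$. By Lemma 5, $v^m\to v$ in $\mathcal A$.

So the map is a homeomorphism onto an open neighbourhood of $Y$, for both topologies and for every topology between them.

**Reduction to finite dimensions.** Choose bounded projections $\Pi:\mathcal A\to\ker D$ and $\Pi':\mathcal B\to\operatorname{im}D$. By Lemma 3, the map
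$$H(v)=(\Pi v,\ \Pi'F(v))\in\ker D\times\operatorname{im}D$$
is smooth near $0$. Its derivative at $0$ is $(\Pi,D)$, which is invertible. So $H$ is a diffeomorphism from an open neighbourhood $U$ of $0$ in $\mathcal A$ onto a product $K_0\times R_0$ of open balls about $0$. We may take $U\subset\{\|v\|_{C^1_1}<\delta\}$. Then, by (6), the zero set of $F$ in $U$ is $\mathcal S\cap U$.

For $\xi\in K_0$, define
$$v(\xi)=H^{-1}(\xi,0),\qquad\kappa(\xi)=[F(v(\xi))]\in\mathcal B/\operatorname{im}D.$$
The map $\kappa$ is smooth, with $\kappa(0)=0$ and $d\kappa_0=0$. The section $F(v(\xi))$ lies in $\ker\Pi'$, which is a complement of $\operatorname{im}D$. It therefore vanishes exactly when $\kappa(\xi)=0$. Every zero $v$ of $F$ in $U$ equals $v(\Pi v)$. Hence $\xi\mapsto v(\xi)$ is a homeomorphism from $\kappa^{-1}(0)$ onto $\mathcal S\cap U$, and $\xi\mapsto Y_{v(\xi)}$ is the required homeomorphism.

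The equation $\kappa=0$ consists of $\dim\operatorname{coker}D$ equations in $\dim\ker D$ unknowns, so the expected dimension is $\operatorname{ind}D$. If $\operatorname{coker}D=0$, then $\mathcal S\cap U=v(K_0)$ is a smooth submanifold of $\mathcal A$ of dimension $\dim\ker D$. ∎

## 6. A remark on complex surfaces

This section is not needed for the proof. When $Y$ is a complex surface in a Calabi–Yau fourfold, the theorem is restated in [M1, Theorem 3.12], with $D$ written as $\bar\partial+\bar\partial^*$.

A separate statement, [M1, Theorem 3.14], asserts that the CS complex deformations of $Y$ always form a manifold of dimension $2\dim_{\mathbb C}\ker\bar\partial$, where $\bar\partial$ acts on $C^\infty_\mu(\nu^{1,0})$. We do not reprove it, because this dimension formula fails in the stated generality.

Let $\Gamma$ be a curve of genus two in its Jacobian $A$, and let $x\in\Gamma$ be a Weierstrass point. Take $X=A\times A$ with a flat metric, $Y=\Gamma\times\Gamma$ and $o=(x,x)$. Then $Y$ is CS for every $\mu\in(1,2)$, with $C$ a plane, as the definitions of [M1] allow. The normal bundle of $\Gamma$ is $K_\Gamma\cong\mathcal O(2x)$. So $Y$ has a nonzero holomorphic normal field vanishing to second order at $o$, and the formula predicts a positive dimension.

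Now let $Y'$ be a CS complex deformation of $Y$. By the Remmert–Stein theorem it is an irreducible analytic surface, and it is homologous to $Y$. Both projections $Y'\to A$ have degree zero, so $Y'=\Gamma_1\times\Gamma_2$ for curves $\Gamma_1,\Gamma_2$. The class $[\Gamma]$ is primitive, so $[\Gamma_1]=[\Gamma_2]=[\Gamma]$. As this class is a principal polarisation, each $\Gamma_j$ is a translate $\Gamma+a_j$.

The tangent cone condition says that $x-a_j$ and $x$ have the same image under the Gauss map of $\Gamma$. That map is the hyperelliptic double cover, which is ramified at $x$. Hence $a_j=0$, and the moduli space is a single point.
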